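\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Homology stability for $\Aut(F_n)$ and $\Out(F_n)$ by cutting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hatcher and Vogtmann
that the integral homology of $\Aut(F_n)$ and of $\Out(F_n)$ stabilizes, with
the same stable value. The proof works with finite graphs and needs neither
sphere complexes nor the Degree Theorem. It shows that
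$\Aut(F_n)\to\Out(F_n)$ is an isomorphism on $H_i$ as soon as $n\ge 2i$,
where the original bound was $n\ge 2i+4$.
\end{abstract}

\maketitle

\section{Introduction}

Hatcher and Vogtmann \cite{HV04} proved that on integral homology $H_i$ the
projection $\Aut(F_n)\to\Out(F_n)$ is an isomorphism when $n\ge 2i+4$, and the
inclusion $\Aut(F_n)\to\Aut(F_{n+1})$ is an isomorphism when $n\ge 2i+2$. This
paper gives a simpler proof of both statements, in the larger ranges $n\ge 2i$
and $n\ge 2i+1$ respectively (Theorems~\ref{out} and~\ref{aut}). Thus
$H_i(\Out(F_n))$ does not depend on $n$ once $n\ge 2i+1$. The range for the
projection appears to be new. The range for the inclusion was obtained with
field coefficients by Hepworth \cite{Hep}.

Both statements will follow from one vanishing theorem. If $H$ denotes the
abelianization of $F_n$, then
\begin{equation}\label{van}
H_j(\Aut(F_n);H^{\otimes k})=0\qquad\text{for $k\ge1$ and $n>2j+k$.}
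\end{equation}
The case $j=k=1$ agrees with a computation of Satoh \cite{Sat}. Vanishing for
large $n$ is a case of a theorem of Djament and Vespa \cite{DV}.
Randal-Williams \cite{RW} derived the cohomological version for $n\ge 2j+k+3$
from the stability theorems of \cite{HV04} and \cite{RWW}. We go in the
opposite direction, proving \eqref{van} by a direct induction on $n$ and
deducing stability from it.

The earlier proofs for $\Out(F_n)$ build on Hatcher's complexes of spheres in a
$3$--manifold \cite{Hat}. The argument of \cite{HV04} refines these complexes
with enveloping spheres, and proves them highly connected by means of the
Degree Theorem of \cite{HV98}. A second complex handles the last boundary
sphere, and a third was introduced in the erratum \cite{HVW}. The simplest
previous proof of the full theorem that we know is that of Hatcher and Wahl
\cite{HW}. It keeps the sphere complexes and uses a connectivity theorem for
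Cohen--Macaulay complexes with labeled vertices. Bestvina \cite{Bes} gave
another proof for $\Aut(F_n)$ alone, with a weaker range.

Here we use only the graph analog of Hatcher's original complex, namely systems
of edges with connected complement. The connectivity we need is then an
elementary fact about one finite graph. Cutting edges creates new marked
points, and it was permutations of the corresponding boundary spheres that
caused the gap in \cite{Hat} described in \cite{HV04}. In the induction for
\eqref{van} the new points are harmless, since they increase $k$ and so
contribute only groups already known to be zero.

We quote only Quillen's Theorem~A, Stallings' factorization of a graph map into
folds, and standard facts on spectral sequences and group homology
\cite{Bro}. Even the form of the Culler--Vogtmann contractibility theorem
\cite{CV} that we need is proved below.

\section{Basic maps and plan of proof}\label{plan}

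By a \emph{graph} we mean a finite connected graph with a base vertex. Loops,
multiple edges and vertices of any valence are allowed. A \emph{collapse}
$G\to G'$ is a map which shrinks each component of a forest in $G$ to a vertex
and identifies the result with $G'$. Maps are combinatorial, that is,
determined by their effect on vertices and oriented edges.

For a finite set $S$, let $\cG(n,S)$ be the category whose objects are graphs
of rank $n$ with a function from $S$ to the vertices, and whose morphisms are
the collapses respecting these functions. We call the elements of $S$
\emph{labels}. Labels may share a vertex with each other or with the basepoint.
We shall use four functors.
\begin{enumerate}
\item \emph{Adding a loop.} The functor $\alpha\colon\cG(n,S)\to\cG(n+1,S)$
attaches a loop at the basepoint.
\item \emph{Adding an edge.} The functor
$\beta\colon\cG(n,S\sqcup\{a,b\})\to\cG(n+1,S)$ joins the vertices labeled $a$
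and $b$ by a new edge and erases these two labels.
\item \emph{Adding labels.} For $U\subset S$, the functor
$\mu\colon\cG(n,U)\to\cG(n,S)$ puts the new labels at the basepoint.
\item \emph{Forgetting labels.} The functor $\gamma\colon\cG(n,S)\to\cG(n,U)$
erases the labels outside $U$. Thus $\gamma\mu=1$.
\end{enumerate}

Topological terms applied to a category refer to the realization of its nerve,
after passing to an equivalent small category. We write $H_i(n,S)$ for the
integral homology of $\cG(n,S)$, and use the same letter for a functor and the
map it induces on homology. A natural transformation gives a homotopy between
functors. We also need the following case of the corollary to Theorem~A in
\cite[\S1]{Qui}.
\begin{itemize}
\item[(Q)] Let $J$ be a functor from a small category $\cC$ to contractible
posets. Let $\cD$ be the category of pairs $(K,c)$ with $c\in J(K)$, where a
morphism $(K,c)\to(K',c')$ is a morphism $u\colon K\to K'$ with
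$c'\le J(u)(c)$. Then the projection $\cD\to\cC$ is a homotopy equivalence.
\end{itemize}

In Section~\ref{trees} we show that $\cG(n,S)$ is a classifying space for
$F_n^S\rtimes\Aut(F_n)$. In Section~\ref{cuts} we cut edges to obtain a
spectral sequence relating rank $n$ to smaller ranks. Section~\ref{labels}
contains the main step, the proof of \eqref{van}, which shows that $\mu$ is an
isomorphism on $H_i$ for $n\ge2i$. The two stability theorems follow quickly in
Sections~\ref{rank} and~\ref{quotient}.

\section{Trees and graphs}\label{trees}

Categories of graphs are familiar models for these classifying spaces
\cite{Igu,Gal}, by way of \cite{CV}. The proof in this section is a
combinatorial version of Skora's folding argument, for which see \cite{Cla}.

Put $F=F_n$. An object of the category $\cT(S)$ is a simplicial tree $X$ on
which $F$ acts freely with finite quotient, together with vertices $v$ and
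$v_t$ for $t\in S$. A morphism, again called a collapse, is an equivariant
surjection which preserves these vertices, shrinks some edges to points, and
makes no other identifications. Collapses carry geodesics onto geodesics, and
hence preserve the median of three vertices. We write $\cT$ for
$\cT(\emptyset)$.

\begin{lemma}\label{slide}
Let $t\in S$. Two functors $\Phi_0,\Phi_1\colon\cC\to\cT(S)$ which differ only
in the position of $v_t$ are homotopic.
\end{lemma}

\begin{proof}
For an object $K$ of $\cC$, let $X_K$ be the tree underlying $\Phi_0(K)$ and
$\Phi_1(K)$. Let $J(K)$ be the set of vertices and closed edges of the geodesic
between the two positions of $v_t$, ordered by inclusion. By (Q) the projection
$\cD\to\cC$ is a homotopy equivalence. The two sections $s_0,s_1$ given by the
ends of the geodesic are therefore homotopic, and it suffices to find a functor
$\Psi\colon\cD\to\cT(S)$ with $\Psi s_j=\Phi_j$.

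If $c$ is a vertex, let $\Psi(K,c)$ be $X_K$ with $v_t=c$. If $c$ is an edge,
bisect all the edges in its orbit and let $v_t$ be the midpoint of $c$. A
morphism $(K,c)\to(K',c')$ gives a collapse $\pi\colon X_K\to X_{K'}$ with
$c'\subset\pi(c)$. We let $\Psi$ send this morphism to $\pi$, except when
$\pi(c)$ is an edge and $c'$ is one of its endpoints. In that case we modify
$\pi$ equivariantly, shrinking the half of $c$ on the side of $c'$ and mapping
the other half onto $\pi(c)$. Of two composable morphisms at most one is
exceptional, and their composite then shrinks either the same half of $c$ or
all of $c$. Hence $\Psi$ respects composition.
\end{proof}

\begin{proposition}\label{contractible}
The category $\cT(S)$ is contractible.
\end{proposition}

\begin{proof}
By Lemma~\ref{slide} the identity is homotopic to the functor which moves every
$v_t$ to $v$. This factors through $\cT$, so we may assume $S=\emptyset$.

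Let $Y$ be the Cayley tree of $F$ for a fixed basis. Given $X$ in $\cT$, let
$f\colon Y\to X$ be the equivariant map sending each vertex $g$ to $gv$ and
each edge to a geodesic. These geodesics are nontrivial since the action is
free. Let $Y_X$ be the subdivision of $Y$ on which $f$ takes edges to edges.
For a finite subtree $A\subset Y_X$, let $X[A]$ be the quotient of $Y_X$ by the
relations
\[
gy\sim gz\qquad\text{for $g\in F$ and $y,z\in A$ with $f(y)=f(z)$,}
\]
based at the image of the vertex $1$.

We check that $X[A]$ is an object of $\cT$. A \emph{fold} identifies two edges
with the same initial vertex, and it turns a tree into a tree. A map of finite
graphs taking edges to edges is a sequence of folds followed by a locally
injective map \cite{Sta}, and a locally injective map of trees is injective.
So each $gA\to f(gA)$ is a sequence of folds. Performing these folds in $Y_X$,
for one $g$ after another, exhibits $X[A]$ as a direct limit of trees, so it is
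a tree. The equivariant maps $Y_X\to X[A]\to X$ show that the action has finite
quotient and is free.

The construction is natural. A collapse $X\to X'$ induces a collapse
$Y_X\to Y_{X'}$, which shrinks the edges lying over shrunken edges of $X$. The
image $A'$ of $A$ and the image of $A'$ in $X'$ are obtained from the subtrees
$A$ and $f(A)$ by the same rule. Since shrinking these edges commutes with the
gluing that defines $X[A]$, we get a collapse $X[A]\to X'[A']$. In particular
each finite subtree $B\subset Y$ containing $1$ defines a functor
$\Phi_B\colon\cT\to\cT$, with $\Phi_B(X)=X[B]$. We make three observations.

(i) \emph{The functor $\Phi_{\{1\}}$ is nullhomotopic.} It sends $X$ to $Y_X$.
Insert into $Y_X$ one extra edge at the start of each positively oriented edge
of $Y$. The resulting tree collapses naturally both to $Y_X$ and to the fixed
tree $Y$.

(ii) \emph{All the functors $\Phi_B$ are homotopic.} It is enough to compare
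$B$ with $B'=B\cup e$, where $e$ is an edge of $Y$ from $g\in B$ to
$g'\notin B$. For an object $(X,v_t)$ of $\cT(\{t\})$, let $y$ be the point of
$e$ that $f$ sends to the median of $gv$, $g'v$ and $v_t$. Then
$(X,v_t)\mapsto X[B\cup[g,y]]$ is a functor $\cT(\{t\})\to\cT$. Setting
$v_t=gv$ gives $\Phi_B$ and setting $v_t=g'v$ gives $\Phi_{B'}$, so
Lemma~\ref{slide} applies.

(iii) \emph{For each $X$ we have $X[B]=f(Y)$ when $B$ is large enough.} The
map $f$ is finite-to-one, because $Y_X$ has finitely many orbits of cells and
$F$ acts freely on $X$. It suffices that $B$ contain the preimage of one open
cell from each of the finitely many orbits in $f(Y)$.

A map from a sphere to $\cT$ has image in a full subcategory $\cT'$ with
finitely many objects. Choose $B$ so that (iii) holds for all of them.
Shrinking the edges outside the subtree $f(Y)$ gives a natural collapse
$X\to\Phi_B(X)$ on $\cT'$. By (i) and (ii) the inclusion of $\cT'$ in $\cT$ is
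nullhomotopic.
\end{proof}

\begin{corollary}\label{model}
The category $\cG(n,S)$ is a classifying space for $F^S\rtimes\Aut(F)$. The
functors $\alpha$ and $\mu$ induce the standard inclusions of these groups, and
$\gamma$ induces the standard projection.
\end{corollary}

\begin{proof}
A \emph{marking} of $G$ is an isomorphism $\phi\colon F\to\pi_1G$ together
with, for each $t\in S$, a homotopy class of paths $\rho_t$ from the vertex
labeled $t$ to the basepoint. The group $F^S\rtimes\Aut(F)$ acts simply
transitively on markings by
$(\phi,\rho_t)\cdot(w,\theta)=(\phi\theta,\rho_t\,\phi(w_t))$, and collapses
induce equivariant bijections of markings. So the category of marked graphs is
a regular covering of $\cG(n,S)$ with this group. It is equivalent to $\cT(S)$:
a tree $X$ corresponds to the graph $X/F$, marked by the images of the
geodesics $[v,gv]$ and $[v_t,v]$. The covering is therefore contractible. The
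three functors lift to marked graphs, equivariantly for the stated
homomorphisms.
\end{proof}

\section{Edge systems with connected complement}\label{cuts}

A \emph{$p$--cut} of a graph $G$ is a sequence
$\sigma=(\varepsilon_1,\dots,\varepsilon_p)$ of distinct edges, each with an
orientation, such that the complement $G-\sigma$ of their interiors is
connected. Let $W_p(G)$ be the free abelian group on the $p$--cuts, so that
$W_0(G)=\Z$. These groups form a chain complex with
\[
\partial\sigma=\sum_{j=1}^p(-1)^{j-1}
(\varepsilon_1,\dots,\widehat{\varepsilon_j},\dots,\varepsilon_p).
\]
The next lemma is an analog of Farmer's theorem on injective words \cite{Far},
and we adapt a standard proof of that theorem (compare \cite{Gan}).

\begin{lemma}\label{acyclic}
If $G$ has rank $n$, then $W_*(G)$ has no homology in degrees less than $n$.
\end{lemma}

\begin{proof}
Call a set $D$ of oriented edges \emph{large} if every embedded circle in $G$
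contains an edge with at least one of its orientations in $D$. Let $W_*(G,D)$
be the subcomplex spanned by the cuts with entries in $D$. We prove the
assertion for $W_*(G,D)$, for all $G$ and all large $D$, by induction on $|D|$.
If $D$ is empty then $n=0$ and there is nothing to prove.

Choose $\varepsilon\in D$. Put $L_0=W_*(G,D-\varepsilon)$, and let $L_j$ be
spanned by $L_0$ and the cuts in $W_*(G,D)$ having $\varepsilon$ among their
first $j$ entries. Then $L_j/L_{j-1}$ is a direct sum, over the $j$--cuts
$\sigma$ from $D$ that end in $\varepsilon$, of the complexes
$W_{*-j}(G-\sigma,D')$, where $D'$ consists of the elements of $D$ lying in
$G-\sigma$. The graph $G-\sigma$ has rank $n-j$, and $D'$ is large in it. By
induction these quotients have no homology below degree $n$. So the inclusion
$L_0\to W_*(G,D)$ is onto on homology below degree $n$.

If $D-\varepsilon$ is large, we are done by induction. If not, some circle
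through $\varepsilon$ has no edge with an orientation in $D-\varepsilon$. This
circle lies in $G-\sigma$ for every cut $\sigma$ in $L_0$, so
$(\varepsilon,\sigma)$ is again a cut. Then
$\sigma\mapsto(\varepsilon,\sigma)$ is a chain nullhomotopy of the inclusion,
and again we are done.
\end{proof}

\begin{proposition}\label{ss}
For each $n$ and $S$ there is a first quadrant spectral sequence with
\[
E^1_{p,q}=H_q\bigl(n-p,\ S\sqcup\{a_1,b_1,\dots,a_p,b_p\}\bigr)
\quad\text{for $0\le p\le n$,}
\]
with $E^1_{p,q}=0$ for $p>n$, and with $E^\infty_{p,q}=0$ for $p+q<n$. The
differential $d^1$ is $\sum_j(-1)^{j-1}\beta_j$, where $\beta_j$ applies
$\beta$ to $a_j,b_j$ and renumbers the remaining pairs. Moving a label $t\in S$
to the basepoint induces an endomorphism of the spectral sequence.
\end{proposition}

\begin{proof}
Under a collapse $G\to G'$ each edge of $G'$ comes from a unique edge of $G$,
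and in this way cuts of $G'$ pull back to cuts of $G$. We therefore have a
double complex
\[
C_{p,q}=\bigoplus_{G_0\to\cdots\to G_q}W_p(G_q),
\]
where the sum is over the $q$--simplices of the nerve of $\cG(n,S)$. Moving a
label to the basepoint acts on this double complex. Taking homology first in
the $p$ direction, we see from Lemma~\ref{acyclic} that its total homology is
zero in degrees less than $n$.

Now take homology first in the $q$ direction. The complex $C_{p,*}$ is the
chain complex of the nerve of the category of pairs $(G,\sigma)$, with $\sigma$
a $p$--cut and with the collapses preserving $\sigma$ as morphisms. Delete the
edges of $\sigma$, and label the initial and terminal vertices of
$\varepsilon_j$ by $a_j$ and $b_j$. This is an equivalence from the category of
pairs to $\cG(n-p,S\sqcup\{a_1,\dots,b_p\})$, with inverse given by putting the
edges back. Omitting $\varepsilon_j$ from $\sigma$ corresponds to $\beta_j$.
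\end{proof}

\section{The stabilization by labels}\label{labels}

For $t\in S$, let $e_t$ be the endofunctor of $\cG(n,S)$ which moves $t$ to the
basepoint. It equals $\mu\gamma$ for $U=S-t$, and the $e_t$ are commuting
idempotents. For $T\subset S$ we get an idempotent $P_T=\prod_{t\in T}(1-e_t)$
on $H_i(n,S)$. Taking $S=T$, we put
\[
V_i(n,T)=P_TH_i(n,T).
\]
These groups are cross-effects in the sense of Eilenberg and Mac\,Lane
\cite{EM}.

\begin{lemma}\label{split}
{\rm(a)} $P_TH_i(n,S)=\bigoplus_{T\subset U\subset S}\mu V_i(n,U)$.

{\rm(b)} If $|T|=k$, then $V_i(n,T)\cong H_{i-k}(\Aut(F_n);H^{\otimes k})$. In
particular $V_i(n,T)=0$ for $i<k$.
\end{lemma}

\begin{proof}
The operators $P_U\prod_{t\in S-U}e_t$, for $U\subset S$, are orthogonal
idempotents with images $\mu V_i(n,U)$. Those with $U\supset T$ add up to
$P_T$. This proves (a).

For (b), Corollary~\ref{model} shows that $e_t$ is induced by the endomorphism
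of $F_n^T\rtimes\Aut(F_n)$ that kills the factor indexed by $t$. So $P_T$ acts
as an idempotent on the Lyndon--Hochschild--Serre spectral sequence
\[
H_p\bigl(\Aut(F_n);H_q(F_n^T)\bigr)\Longrightarrow H_{p+q}(n,T).
\]
By the K\"unneth formula $H_*(F_n^T)=(\Z\oplus H)^{\otimes k}$, with $H$ in
degree $1$, and $P_T$ is the projection onto $H^{\otimes k}$. The image of
$P_T$ is thus a spectral sequence concentrated in the row $q=k$ and converging
to $V_*(n,T)$.
\end{proof}

By part (b), the following theorem is the statement \eqref{van}.

\begin{theorem}\label{vanishing}
If $T$ is nonempty and $2i<n+|T|$, then $V_i(n,T)=0$.
\end{theorem}

\begin{proof}
We use induction on $n$, for all $i$ and $T$ at once. Put $k=|T|$ and $P=P_T$.
By Lemma~\ref{split}(b) we may assume $k\le i$, and then the hypothesis gives
$i<n$. In particular there is nothing to prove when $n=0$.

Apply $P$ to the spectral sequence of Proposition~\ref{ss} with $S=T$. We have
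$PE^1_{0,i}=V_i(n,T)$ and $PE^\infty_{0,i}=0$. The differential $d^p$ arriving
at position $(0,i)$ starts from position $(p,i-p+1)$. By Lemma~\ref{split}(a),
the term $PE^1_{p,i-p+1}$ is a sum of groups $V_{i-p+1}(n-p,U)$ with
$|U|\ge k$. For $p\ge2$ these vanish by induction, since
\[
2(i-p+1)<n+k-2p+2\le(n-p)+k.
\]
Hence the remaining differential, $d^1$, is onto. This is the map
\[
\beta\colon PH_i(n-1,T\sqcup\{a,b\})\longrightarrow V_i(n,T).
\]
We shall show that it is also zero.

The summands $\mu V_i(n-1,U)$ of its domain with $|U|>k$ vanish by induction,
since $2i<(n-1)+(k+1)$. The domain is therefore $\mu V_i(n-1,T)$, and the map
$\gamma$ which forgets $a$ and $b$ is injective on it. This leaves us free to
place $a$ and $b$ where we like. Choose $t\in T$, and let
\[
\iota\colon\cG(n-1,T)\to\cG(n-1,T\sqcup\{a,b\})
\]
put $a$ at the basepoint and $b$ at the vertex labeled $t$. Given $y$ in the
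domain, put $z=\gamma y$. Since $P$ commutes with $\gamma$ and $\gamma\iota=1$,
we have $\gamma(P\iota z)=Pz=\gamma y$, and so $y=P\iota z$. Since $P$ also
commutes with $\beta$, it follows that $\beta y=P\beta\iota z$.

The functor $\beta\iota$ attaches a new edge from the basepoint to the vertex
labeled $t$, and the label can slide along this edge. To be precise, bisect the
new edge and move $t$ to its midpoint. Shrinking one half or the other gives
natural transformations from this functor to $\beta\iota$ and to
$e_t\beta\iota$. Thus $\beta\iota=e_t\beta\iota$ on homology. As $Pe_t=0$, we
conclude that $\beta y=0$.
\end{proof}

The last paragraph is the graph form of an observation used in \cite{HVW}:
stabilizing by a handle between two boundary spheres factors through the group
with one boundary sphere fewer.

\begin{corollary}\label{mu}
For every $S$, the map $\mu\colon H_i(\Aut(F_n))\to H_i(n,S)$ is an isomorphism
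when $n\ge2i$.
\end{corollary}

\begin{proof}
Take $T=\emptyset$ in Lemma~\ref{split}(a). By Theorem~\ref{vanishing}, only
the summand with $U=\emptyset$ can be nonzero.
\end{proof}

\section{The stabilization by rank}\label{rank}

Now that labels can be ignored, the usual stability argument of Quillen applies
to the same spectral sequence.

\begin{theorem}\label{aut}
The map $\alpha\colon H_i(\Aut(F_n))\to H_i(\Aut(F_{n+1}))$ is surjective for
$n\ge2i$ and bijective for $n\ge2i+1$.
\end{theorem}

\begin{proof}
Write $h_q(m)=H_q(\Aut(F_m))$. We show by induction on $i$ that, for all
$m\ge2i+1$, the map $h_i(m-1)\to h_i(m)$ is surjective and the map
$h_i(m)\to h_i(m+1)$ is injective.

Take $S=\emptyset$ in Proposition~\ref{ss}. When $n-p\ge2q$,
Corollary~\ref{mu} identifies $E^1_{p,q}$ with $h_q(n-p)$. An edge with both
ends at the basepoint is a loop, so $\beta_j\mu=\mu\alpha$ for every $j$. The
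differential $d^1$ leaving this term is therefore $\alpha$ for odd $p$ and zero
for even $p$. Hence, when $n-p\ge2q+1$,
\begin{equation}\label{E2}
E^2_{p,q}\cong
\begin{cases}
\coker\bigl(h_q(n-p-1)\to h_q(n-p)\bigr)&\text{if $p$ is even,}\\
\ker\bigl(h_q(n-p)\to h_q(n-p+1)\bigr)&\text{if $p$ is odd.}
\end{cases}
\end{equation}

Let $m\ge2i+1$, let $p$ be $0$ or $1$, and take $n=m+p$. By \eqref{E2} we must
show that $E^2_{p,i}=0$. For $r\ge2$ the differential $d^r$ leaving position
$(p,i)$ is zero, as $p-r<0$. The one arriving there starts from $(p+r,q)$,
where $q=i-r+1<i$. If $q<0$ this term is zero. Otherwise it is zero by
\eqref{E2} and induction, because
\[
n-(p+r)\ge 2i+1-r\ge 2q+1.
\]
So $E^2_{p,i}=E^\infty_{p,i}$, which vanishes since $p+i<n$.
\end{proof}

\section{The quotient map}\label{quotient}

No further geometry is needed to pass to $\Out(F_n)$.

\begin{theorem}\label{out}
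The map $H_i(\Aut(F_n))\to H_i(\Out(F_n))$ is surjective for $n\ge2i-2$ and
bijective for $n\ge2i$.
\end{theorem}

\begin{proof}
Write $A=\Aut(F_n)$ and $O=\Out(F_n)$. These groups coincide for $n\le1$, so
assume $n\ge2$. The kernel of $A\to O$ is then $F_n$, whose homology is $\Z$ in
degree $0$ and $H$ in degree $1$. For an $O$--module $M$ the
Lyndon--Hochschild--Serre spectral sequence has two rows, and gives exact
sequences
\[
H_{j-1}(O;H\otimes M)\to H_j(A;M)\to H_j(O;M)\to H_{j-2}(O;H\otimes M).
\]
We first claim that $H_j(O;H^{\otimes k})=0$ for $k\ge1$ and $n>2j+k$. Take
$M=H^{\otimes k}$. The second term of the sequence vanishes by \eqref{van}. The
fourth vanishes by induction on $j$, since $n>2(j-2)+(k+1)$. This proves the
claim.

Now take $M=\Z$ and $j=i$. By the claim, the last term vanishes for $n>2i-3$
and the first for $n>2i-1$.
\end{proof}

In the notation of \cite{HV04}, $\Gamma_{n,0}=\Out(F_n)$ and
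$\Gamma_{n,s}\cong F_n^{s-1}\rtimes\Aut(F_n)$ for $s\ge1$.
Corollaries~\ref{model} and~\ref{mu} and Theorems~\ref{aut} and~\ref{out}
together give stability for this whole family.

\begin{corollary}
For $n\ge2i+1$ the group $H_i(\Gamma_{n,s})$ depends on neither $n$ nor
$s\ge0$. In particular, the groups $H_i(\Out(F_n))$ with $n\ge2i+1$ are all
isomorphic.
\end{corollary}

\end{document}
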